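\documentclass[11pt]{article}
\usepackage[a4paper,hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{mathtools,amsfonts,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}

\title{Unconditional well-posedness of semilinear stochastic evolution
  equations on $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider stochastic evolution equations on $L_q$, $q\geq2$, with
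  Lipschitz multiplicative noise, whose drift is the sum of a linear
  $m$-accretive operator and an arbitrary increasing function. If the
  semigroup extends to $L_1$ and is either contractive or positive
  there, we show that there is exactly one mild solution with pathwise
  integrable drift, and that its paths are continuous in $L_q$. No
  growth, symmetry, smoothing, compactness or moment condition is
  needed. This solves a problem of Marinelli. For noise acting
  pointwise, existence and Lipschitz dependence on the initial datum
  extend to $1\leq q<2$. Two counterexamples show that unconditional
  uniqueness can fail if the semigroup is merely bounded on $L_1$, and
  that it can fail for every $q<2$.
\end{abstract}

\section{Introduction}
This paper is concerned with existence, uniqueness and stability of
mild solutions to
\begin{equation}
  \label{eq:0}
  du(t)+Au(t)\,dt+f(u(t))\,dt=\eta u(t)\,dt+B(t,u(t))\,dW(t),
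  \qquad u(0)=u_0,
\end{equation}
on a time interval $[0,T]$. Here $-A$ generates a contraction
semigroup $S$ on $L_q=L_q(D)$, where $D$ has finite measure,
$f:\erre\to\erre$ is increasing, $\eta\in\erre$, $W$ is a cylindrical
Wiener process on a separable Hilbert space $H$, and $B$ is Lipschitz
continuous with values in $\gamma(H,L_q)$. Of the nonlinear term
$g\in f(u)$ we only ask that it be integrable on $(0,T)\times D$ almost
surely. Uniqueness in this class is called \emph{unconditional}.

Our starting point is the main theorem of Marinelli \cite{M18}. It
treats $q\geq2$ and data with moments of order $p\geq q$. It assumes
that $f$ is odd with $\abs{f(r)}\lesssim1+\abs{r}^d$, that $S$ is
contractive on $L_1$, $L_q$ and $L_{qd}$, that the resolvent of $A$ is
positive, and that a power of the resolvent maps $L_1$ to $L_q$. The
solution is shown to be unique among those with
$\E\int_0^T\!\int_D\abs{g}\abs{u}^{q-1}<\infty$, and unconditional
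well-posedness is left as an open problem.

We prove in Theorem~\ref{thm:main} that \eqref{eq:0} is
unconditionally well posed for every $q\geq2$, every increasing $f$,
and data without moments. Besides contractivity on $L_q$ and strong
continuity on $L_1$, it is enough that $S$ be \emph{either}
contractive on $L_1$ \emph{or} positive. It is then natural to ask
whether the same is true for all $q\geq1$, and for all semigroups for
which the notion of solution makes sense. If $B$ acts pointwise, we
obtain mild solutions and a Lipschitz solution map also for
$1\leq q<2$ (Theorem~\ref{thm:low}). Unconditional uniqueness,
however, extends in neither direction. It can fail for $f(r)=r^3$ and
$B=0$ when $S$ is only bounded on $L_1$ (Theorem~\ref{thm:ce1}). For
each $q<2$ it can fail with $f=0$, pointwise Lipschitz noise, and $S$
positive and contractive on all Lebesgue spaces
(Theorem~\ref{thm:ce2}).

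Let us compare these results with the other closely related ones.
Drifts of arbitrary growth were treated by Barbu \cite{Barbu}, for the
heat equation with regular additive noise. Marinelli and Scarpa
\cite{MS18,MS20} allow multiplicative noise and, in \cite{MS20}, data
without moments and locally Lipschitz $B$. They work with $q=2$ and a
coercive variational operator whose resolvent is compact,
sub-Markovian and ultracontractive. They also need a symmetry
condition on $f$, and their uniqueness class is defined by the
integrability of $gu$. For additive noise, Marinelli \cite{M23} covers
polynomially growing drifts in $L_q$, also with $q<2$, under
integrability assumptions on the stochastic convolution. In \cite{M25}
he proves existence and unconditional uniqueness for arbitrary
increasing $f$, when the noise is additive, the stochastic convolution
is bounded in space and time, and $S$ is contractive on $L_2$ and
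compact and contractive on $L_1$. The noise in \cite{M23,M25} need not
be $\gamma$-Radonifying, so these results are not contained in ours.
Integrable initial data with pointwise multiplicative noise have been
considered for the one-dimensional heat equation in \cite{FP} and for
the $p$-Laplace equation in \cite{SZ}.

The proof of Theorem~\ref{thm:main} uses two norms for two different
tasks. It\^o's formula in $L_q$, in the form given in \cite{M18}, is
applied only to equations with truncated drift, and controls the tails
of the nonlinear terms. A pathwise estimate in a weighted $L_1$ space
then shows that these terms converge \emph{strongly}. This replaces
the compactness arguments of \cite{Barbu,MS18,M25}. The estimate is a
version for mild solutions of a classical one of Br\'ezis and Strauss
\cite{BS}, and accretivity in $L_1$ is also the source of uniqueness
in \cite{M25}. Finally, any mild solution to \eqref{eq:0} solves an
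equation with additive noise $B(u)$. By pathwise uniqueness it is a
limit of solutions to truncated equations, and it inherits their
estimates. We therefore never need It\^o's formula for a process whose
drift is only in $L_1$, which is where \cite{M18} uses symmetry,
positivity and smoothing.

Section~\ref{sec:prel} contains notation and linear estimates, and
Section~\ref{sec:main} the statements. Additive noise is treated in
Section~\ref{sec:add}, multiplicative noise in Section~\ref{sec:mild},
and the range $q<2$ in Section~\ref{sec:low}. The counterexamples are
in Section~\ref{sec:ce}.

\section{Preliminaries}
\label{sec:prel}
We fix a stochastic basis $(\Omega,\cF,(\cF_t)_{t\leq T},\P)$ with the
usual conditions, and a countably generated finite measure space
$(D,\mu)$, for instance a bounded domain with Lebesgue measure. We
write $\norm{\cdot}_q$ for the norm of $L_q$, and set
\[
  \ip{x}{y}:=\int_Dxy\,d\mu,\qquad L_r(L_q):=L_r(0,T;L_q),\qquad
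  m:=\P\otimes dt\otimes\mu .
\]
The space $\gamma_q:=\gamma(H,L_q)$ of $\gamma$-Radonifying operators
is identified with $L_q(D;H)$. For $p\geq0$ let
$\bL_p(X):=L_p(\Omega;X)$, where $p=0$ refers to convergence in
probability. For $p>0$, $\bH_p(X)$ is the space of measurable adapted
processes with
$\norm{u}^p_{\bH_p(X)}:=\E\sup_{t\leq T}\norm{u(t)}_X^p<\infty$.
Measurable adapted integrands are tacitly replaced by progressive
modifications, and initial data are always $\cF_0$-measurable. We set
$\phi_q(r):=\abs{r}^{q-1}\sgn r$, with $\sgn0=0$. The letter $N$
denotes constants, and $a\lesssim b$ means $a\leq Nb$.

If $r\geq1$, $p,\varepsilon>0$, $t\leq T$, and $h\geq0$ is bounded and
measurable, then
\begin{equation}
  \label{eq:el}
  \Bigl(\int_0^th^r\,ds\Bigr)^{p/r}\leq
  \varepsilon\sup_{s\leq t}h(s)^p+N(\varepsilon,p,r,T)\int_0^th^p\,ds .
\end{equation}
For $p\geq r$ this is H\"older's inequality. For $p<r$ it follows from
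$h^r\leq(\sup h)^{r-p}h^p$ and Young's inequality.

\subsection{Monotone graphs and their truncations}
An increasing (that is, nondecreasing) function $f$ is identified with
the maximal monotone graph $r\mapsto[f(r-),f(r+)]$. Let $\pi_n$ be the
projection of $\erre$ onto $[-n,n]$. Then $\pi_nf$ is again maximal
monotone. Since $f$ is locally bounded,
\[
  R_n:=\inf\bigl\{\abs{r}:\,f(r)\not\subset[-n,n]\bigr\}\to\infty ,
\]
and we only consider those $n$ for which $R_n>0$. If $s\in\pi_kf(r)$
and $\abs{s}>n$, then $\abs{r}\geq R_n$. Hence, for all $k$ and all
$q>1$,
\begin{equation}
  \label{eq:tail}
  \abs{s-\pi_ns}\leq R_n^{1-q}\abs{s}\abs{r}^{q-1}
  \qquad\forall s\in\pi_kf(r).
\end{equation}
Moreover, as the graph of $f$ is closed,
\begin{equation}
  \label{eq:closed}
  s_n\in\pi_nf(r_n),\quad(r_n,s_n)\to(r,s)
  \quad\Longrightarrow\quad s\in f(r),
\end{equation}
and the same is true along subsequences.

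\subsection{Semigroups and convolutions}
We use the following hypotheses.
\begin{itemize}
\item[$(\mathrm{A}_s)$] $A$ is linear and $m$-accretive on $L_s$, in
  the sense that $-A$ generates a $C_0$-semigroup $S$ of contractions
  on $L_s$. Realizations for different $s$ are understood to be
  consistent.
\item[$(\mathrm{K})$] $S$ extends to a $C_0$-semigroup on $L_1$, and
  there are $\kappa\geq0$ and $\rho\in L_\infty$, with $\rho>0$ a.e.,
  such that $\norm{\rho S(t)x}_1\leq e^{\kappa t}\norm{\rho x}_1$ for
  all $x\in L_1$ and $t\geq0$.
\end{itemize}
The weight $\rho$ need not be bounded away from zero.

\begin{lemma}
  \label{lm:K}
  A $C_0$-semigroup on $L_1$ that is contractive or positive satisfies
  $(\mathrm{K})$.
\end{lemma}
\begin{proof}
  In the first case take $\rho=1$. In the second, let $\kappa\geq0$
  exceed the growth bound of $S$, and define $\rho\in L_\infty$ by
  $\ip{\rho}{x}=\int_0^\infty e^{-\kappa s}\ip{1}{S(s)x}\,ds$. If
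  $x\geq0$ and $x\neq0$, the integrand is nonnegative, continuous, and
  strictly positive at $s=0$. Hence $\rho>0$ a.e. Finally,
  $\ip{\rho}{\abs{S(t)x}}\leq\ip{\rho}{S(t)\abs{x}}\leq
  e^{\kappa t}\ip{\rho}{\abs{x}}$.
\end{proof}

We write
\[
  S\ast b(t):=\int_0^tS(t-s)b(s)\,ds,\qquad
  S\diamond G(t):=\int_0^tS(t-s)G(s)\,dW(s).
\]
If $q\geq2$ and $G$ is progressive with paths in $L_2(0,T;\gamma_q)$,
the stochastic integral exists in $L_q$ (see \cite{NVW}). If $S$ acts
on $L_1$ and $G$ only has paths in $L_2(0,T;\gamma_1)$, the identity
$y=S\diamond G(t)$, for $y\in\bL_0(L_1)$, means that
\begin{equation}
  \label{eq:weak}
  \ip{y}{\varphi}=\int_0^tG(s)^*S(t-s)^*\varphi\,dW(s)
  \quad\text{a.s., for every }\varphi\in L_\infty .
\end{equation}
The two notions agree when both apply. Identity \eqref{eq:weak} is
stable under convergence in probability of $(y,G)$ in
$L_1\times L_2(0,T;\gamma_1)$.

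\subsection{Estimates for linear equations}
Let $q\geq2$. By \emph{data} we mean a triple $\xi=(y_0,b,G)$, with
$y_0\in\bL_0(L_q)$ an initial datum and $b$, $G$ progressive, such
that
\[
  \abs{\xi}_t:=\norm{y_0}_q+\int_0^t\norm{b}_q\,ds
  +\Bigl(\int_0^t\norm{G}^2_{\gamma_q}\,ds\Bigr)^{1/2}
\]
is almost surely finite for $t=T$. We set
$z_\xi:=S(\cdot)y_0+S\ast b+S\diamond G$. The next result is
\cite[Proposition~2 and Theorem~3]{M18}; for the continuity of paths
see also \cite{NZ}.

\begin{prop}
  \label{prop:ito}
  Let $q\geq2$ and assume $(\mathrm{A}_q)$. Then $y=z_\xi$ has a
  modification with continuous paths in $L_q$, and, for all $t\leq T$,
  \begin{align*}
    \norm{y(t)}_q^q&\leq\norm{y_0}_q^q+q\int_0^t\ip{b}{\phi_q(y)}\,ds
    +q\int_0^tG^*\phi_q(y)\,dW\\
    &\quad+\frac{q(q-1)}{2}\int_0^t
    \norm{G}_{\gamma_q}^2\norm{y}_q^{q-2}\,ds .
  \end{align*}
\end{prop}

\begin{lemma}
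  \label{lm:Lq}
  Let $q\geq2$ and assume $(\mathrm{A}_q)$. Let $y=z_\xi-S\ast a$,
  where $a$ is progressive with paths in $L_1(L_q)$ and $ay\geq0$
  $m$-a.e. Then, for every $p>0$,
  \[
    \E\sup_{t\leq T}\norm{y(t)}_q^p
    +\E\Bigl(\int_0^T\ip{\abs{a}}{\abs{y}^{q-1}}\,ds\Bigr)^{p/q}
    \leq N(p,q)\,\E\abs{\xi}_T^p .
  \]
\end{lemma}
\begin{proof}
  Assume that the right-hand side is finite. Let
  $\tau:=\inf\{t:\norm{y(t)}_q\geq j\}\wedge T$,
  $Y:=\sup_{t\leq\tau}\norm{y(t)}_q$ and
  $Z:=\int_0^\tau\ip{\abs{a}}{\abs{y}^{q-1}}\,ds$.
  Proposition~\ref{prop:ito}, with $b-a$ in place of $b$, gives
  \[
    Y^q+Z\lesssim\abs{\xi}_T^q+Y^{q-1}\abs{\xi}_T+Y^{q-2}\abs{\xi}_T^2
    +\sup_{t\leq\tau}\abs{M_t},
  \]
  where $M$ is a continuous local martingale with
  $[M]_\tau^{1/2}\lesssim Y^{q-1}\abs{\xi}_T$. We raise this to the
  power $p/q$ and use the Burkholder--Davis--Gundy (BDG) and Young
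  inequalities, obtaining
  $\E Y^p+\E Z^{p/q}\leq\frac12\E Y^p+N\E\abs{\xi}_T^p$. Since
  $Y\leq j\vee\norm{y_0}_q$, the first term on the right is finite and
  can be absorbed. Now let $j\to\infty$.
\end{proof}

The following deterministic estimate is the only place where the
weight $\rho$ plays a role. It is important that it bounds $a$ as well
as $w$, even on the set where $w$ vanishes.

\begin{lemma}
  \label{lm:L1}
  Assume $(\mathrm{K})$. Let $a,b\in L_1(L_1)$ and $w=S\ast(b-a)$. If
  $aw\geq0$ a.e.\ on $(0,t)\times D$, then
  \[
    \norm{\rho w(t)}_1+\int_0^t\norm{\rho a}_1\,ds
    \leq e^{\kappa t}\int_0^t\norm{\rho b}_1\,ds .
  \]
\end{lemma}
\begin{proof}
  Multiplying $S$, $w$, $a$, $b$ by $e^{-\kappa\cdot}$, we may assume
  $\kappa=0$. Set $h(s):=\norm{\rho w(s)}_1$. The identity
  \begin{equation}
    \label{eq:restart}
    w(s)=S(\delta)w(s-\delta)+\int_{s-\delta}^sS(s-r)(b-a)(r)\,dr
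  \end{equation}
  shows that $h-\int_0^\cdot\norm{\rho(b-a)}_1\,dr$ is nonincreasing.
  Hence $h$ is differentiable a.e.\ and $h(t)\leq\int_0^th'\,ds$. Let
  $s\in(0,t)$ be a Lebesgue point of $b-a$ at which $h$ is
  differentiable and $a(s)w(s)\geq0$. By \eqref{eq:restart}, as
  $\delta\downarrow0$,
  \[
    w(s)+\delta a(s)=S(\delta)w(s-\delta)+\delta b(s)+o(\delta)
    \quad\text{in }L_1 .
  \]
  Since $\abs{w(s)+\delta a(s)}=\abs{w(s)}+\delta\abs{a(s)}$, it
  follows that
  \[
    h(s)+\delta\norm{\rho a(s)}_1\leq
    h(s-\delta)+\delta\norm{\rho b(s)}_1+o(\delta).
  \]
  Thus $h'\leq\norm{\rho b}_1-\norm{\rho a}_1$ a.e.\ on $(0,t)$, and it
  remains to integrate.
\end{proof}

\section{Main results}
\label{sec:main}
From now on $f:\erre\to\erre$ is an arbitrary increasing function. For
$p\geq0$, the hypothesis on the noise is the following.
\begin{itemize}
\item[$(\mathrm{B}_{p,q})$] The map
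  $B:\Omega\times[0,T]\times L_q\to\gamma_q$ is progressive in
  $(\omega,t)$ and Lipschitz continuous in its last argument, with a
  constant $L$ independent of $(\omega,t)$. Moreover,
  $B(0)\in\bL_p(L_2(0,T;\gamma_q))$.
\end{itemize}

\begin{defi}
  Let $1\leq q<\infty$. A \emph{mild solution in $L_q$} to
  \eqref{eq:0} is a pair $(u,g)$, where $u$ is a measurable adapted
  process with paths in $L_2(L_q)$ and $g$ is a measurable process
  with paths in $L_1(L_1)$, such that $g\in f(u)$ $m$-a.e.\ and, for
  each $t\leq T$, almost surely
  \[
    u(t)+S\ast(g-\eta u)(t)-S(t)u_0=S\diamond B(u)(t).
  \]
\end{defi}
This class contains the mild and the strict mild solutions of
\cite{M18}. Uniqueness means that $u$ is determined up to
modification, and $g$ up to $m$-null sets.

\begin{thm}
  \label{thm:main}
  Let $q\geq2$. Assume that
  \begin{itemize}
  \item[\emph{(a)}] $u_0\in\bL_0(L_q)$;
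  \item[\emph{(b)}] hypotheses $(\mathrm{A}_q)$ and $(\mathrm{K})$ hold;
  \item[\emph{(c)}] hypothesis $(\mathrm{B}_{0,q})$ holds.
  \end{itemize}
  Then \eqref{eq:0} has exactly one mild solution $(u,g)$ in $L_q$.
  One can choose $u$ with continuous paths in $L_q$ and $g$
  progressive. The map $u_0\mapsto u$ is continuous from $\bL_0(L_q)$
  to $\bL_0(C([0,T];L_q))$. For every $p>0$, if $u'$ is the solution
  with initial datum $u_0'$,
  \begin{gather}
    \label{eq:lip}
    \norm{u-u'}_{\bH_p(L_q)}\leq N\norm{u_0-u_0'}_{\bL_p(L_q)},\\
    \label{eq:mom}
    \begin{split}
    \E\sup_{t\leq T}\norm{u(t)}_q^p
    &+\E\Bigl(\int_0^T\ip{\abs{g}}{\abs{u}^{q-1}}\,ds\Bigr)^{p/q}\\
    &\leq N\Bigl(\abs{f(0)}^p+\E\norm{u_0}_q^p
    +\E\norm{B(0)}^p_{L_2(0,T;\gamma_q)}\Bigr),
    \end{split}
  \end{gather}
  where $N$ depends only on $p$, $q$, $T$, $\eta$, $L$ and $\mu(D)$.
\end{thm}

Note that $\abs{g}\leq N(f)+\abs{g}\abs{u}^{q-1}$. Hence, if the data
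have moments of order $p\geq q$, then \eqref{eq:mom} shows that $g$
and $g\phi_q(u)$ belong to $L_1(m)$. The mild well-posedness theorem
of \cite{M18} is therefore a special case, and the condition defining
its uniqueness class holds automatically. By Lemma~\ref{lm:K},
hypothesis (b) covers every symmetric sub-Markovian semigroup, however
degenerate. It also covers transport by a measure-preserving flow, and
non-positive examples such as the heat semigroup with antiperiodic
boundary conditions.

For $q<2$ the space $L_q$ does not have type 2 in general, and
$(\mathrm{B}_{p,q})$ does not ensure the existence of the stochastic
integral. We say that $B$ \emph{acts pointwise} if
\[
  B(\omega,t,u)(x)=\sigma(\omega,t,x,u(x)),
\]
where $\sigma$ is $H$-valued, measurable for the product of the
progressive $\sigma$-algebra with those of $D$ and $\erre$, and
$L$-Lipschitz in its last argument.

\begin{thm}
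  \label{thm:low}
  Let $1\leq q<2$ and $p>0$. Assume that
  \begin{itemize}
  \item[\emph{(a)}] hypotheses $(\mathrm{A}_1)$ and $(\mathrm{A}_2)$ hold;
  \item[\emph{(b)}] $B$ acts pointwise and satisfies $(\mathrm{B}_{p,2})$.
  \end{itemize}
  Then the solution map $u_0\mapsto u$, defined on $\bL_p(L_2)$ by
  Theorem~\ref{thm:main}, has a unique continuous extension from
  $\bL_p(L_q)$ to $\bH_p(L_q)$. For every $u_0\in\bL_p(L_q)$, the
  process $u$ has continuous paths in $L_q$ and is the first component
  of a mild solution $(u,g)$ in $L_q$. Moreover,
  \begin{equation}
    \label{eq:low}
    \norm{u-u'}_{\bH_p(L_q)}+\norm{g-g'}_{\bL_p(L_1(L_1))}
    \leq N\norm{u_0-u_0'}_{\bL_p(L_q)} .
  \end{equation}
\end{thm}

The next two theorems show that, in Theorem~\ref{thm:main}, hypothesis
$(\mathrm{K})$ cannot be weakened to boundedness on $L_1$, and the
range $q\geq2$ cannot be enlarged.

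\begin{thm}
  \label{thm:ce1}
  Let $d\geq2$, $f(r)=\abs{r}^{d-1}r$, $\eta=0$ and $B=0$. There are a
  bounded interval $D$, a function $u_0\in L_d$ and an operator $A$
  with the following properties: $(\mathrm{A}_s)$ holds for all
  $2\leq s<\infty$, $S$ extends to a bounded $C_0$-semigroup on $L_1$,
  and, for every $T>0$, equation \eqref{eq:0} has two distinct mild
  solutions in $C([0,T];L_d)$.
\end{thm}

\begin{thm}
  \label{thm:ce2}
  Let $1\leq q<2$, $f=0$, $\eta=0$ and $H=\erre$. There are a
  rectangle $D\subset\erre^2$, an operator $A$ with positive semigroup
  satisfying $(\mathrm{A}_s)$ for all $1\leq s<\infty$, and a
  measurable function $\sigma:D\times\erre\to\erre$, $1$-Lipschitz in
  its last argument and with $\sigma(\cdot,0)=0$, with the following
  property. For every $T>0$, equation \eqref{eq:0} with
  $B(u)=\sigma(\cdot,u)$ and $u_0=0$ has a non-zero mild solution
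  $u\in\bH_2(L_q)$ with continuous paths.
\end{thm}

We do not know whether mild solutions always exist when $S$ is
contractive on $L_q$ and merely bounded on $L_1$. Nor do we have an
intrinsic condition that singles out the solutions of
Theorem~\ref{thm:low}.

\section{Equations with additive noise}
\label{sec:add}
In this section $q\geq2$, hypotheses $(\mathrm{A}_q)$ and
$(\mathrm{K})$ hold, and $f(0)=0$. Given data $\xi$, we look for a
pair $(u,g)$ such that, almost surely,
\begin{equation}
  \label{eq:add}
  g\in L_1(L_1),\qquad g\in f(u)\ \text{a.e.},\qquad
  u=z_\xi-S\ast g\ \text{ on }[0,T].
\end{equation}

\subsection{Bounded drift}
\begin{lemma}
  \label{lm:bdd}
  If $\abs{f}\leq n$, then \eqref{eq:add} has a progressive solution.
\end{lemma}
\begin{proof}
  The Yosida approximation $f_\lambda$ of $f$ is Lipschitz continuous
  and bounded by $n$. Pathwise Picard iteration gives a continuous
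  adapted solution to $u_\lambda=z_\xi-S\ast g_\lambda$, where
  $g_\lambda:=f_\lambda(u_\lambda)\in f(u_\lambda-\lambda g_\lambda)$.
  By monotonicity of $f$, wherever
  $(g_\lambda-g_{\lambda'})(u_\lambda-u_{\lambda'})<0$ one has
  \[
    \abs{u_\lambda-u_{\lambda'}}\leq
    \abs{\lambda g_\lambda-\lambda'g_{\lambda'}}\leq n(\lambda+\lambda').
  \]
  Proposition~\ref{prop:ito}, with $G=0$, therefore yields
  \[
    \sup_{t\leq T}\norm{u_\lambda(t)-u_{\lambda'}(t)}_q^q
    \leq2qT\mu(D)\,n^q(\lambda+\lambda')^{q-1}.
  \]
  So $u_\lambda$ converges in $L_q$, uniformly in $(\omega,t)$, to a
  continuous adapted process $u$. Along a sequence $\lambda\to0$,
  $g_\lambda$ converges weakly in $L_q(m)$ to a progressive $g$ with
  $\abs{g}\leq n$. Convolution with $S$ is bounded on $L_q(m)$, hence
  $u=z_\xi-S\ast g$.

  Let $s\in f(r)$. We integrate
  $(g_\lambda-s)(u_\lambda-\lambda g_\lambda-r)\geq0$ over an arbitrary
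  measurable set on which $u$ is bounded and pass to the limit. This
  gives $(g-s)(u-r)\geq0$ $m$-a.e. Letting $(r,s)$ run through a
  countable dense subset of the graph, we get $g\in f(u)$ by
  maximality.
\end{proof}

\subsection{Arbitrary drift}
\begin{prop}
  \label{prop:add}
  For all data $\xi$, problem \eqref{eq:add} has a unique solution. It
  is progressive, and $u$ has continuous paths in $L_q$. If $(u',g')$
  corresponds to data $\xi'$, then, for every $p>0$ and every stopping
  time $\tau\leq T$,
  \begin{align}
    \label{eq:stab}
    \E\sup_{t\leq\tau}\norm{u(t)-u'(t)}_q^p
    &\leq N(p,q)\,\E\abs{\xi-\xi'}_\tau^p,\\
    \label{eq:energy}
    \E\Bigl(\int_0^T\ip{\abs{g}}{\abs{u}^{q-1}}\,ds\Bigr)^{p/q}
    &\leq N(p,q)\,\E\abs{\xi}_T^p .
  \end{align}
\end{prop}
\begin{proof}
  \textsc{Step 1: uniqueness.} Fix $\omega$, and let $(u,g)$ and
  $(\tilde u,\tilde g)$ satisfy \eqref{eq:add} on an interval $[0,t]$
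  with the same function $z_\xi(\omega)$. Lemma~\ref{lm:L1}, with
  $a=g-\tilde g$ and $b=0$, shows that the two pairs coincide on
  $[0,t]$. In particular, the solution for $\xi=0$ is zero.

  \smallskip\noindent
  \textsc{Step 2: bounded data.} Assume that $\abs{\xi}_T$ and
  $\abs{\xi'}_T$ are bounded random variables. Let $(u_n,g_n)$ solve
  \eqref{eq:add} with $\pi_nf$ in place of $f$. By Lemma~\ref{lm:Lq}
  with $p=q$, the integrals $\int\abs{g_k}\abs{u_k}^{q-1}\,dm$ are
  bounded. Hence, by \eqref{eq:tail},
  \begin{equation}
    \label{eq:ui}
    \sup_k\norm{g_k-\pi_ng_k}_{L_1(m)}\leq NR_n^{1-q}\to0 .
  \end{equation}
  In particular, $(g_k)$ is uniformly integrable. For $k\geq n$ we have
  $u_n-u_k=S\ast(b_{nk}-a_{nk})$, where
  \begin{equation}
    \label{eq:ab}
    a_{nk}:=g_n-\pi_ng_k,\qquad b_{nk}:=g_k-\pi_ng_k .
  \end{equation}
  Since $g_n\in\pi_nf(u_n)$ and $\pi_ng_k\in\pi_nf(u_k)$, one has
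  $a_{nk}(u_n-u_k)\geq0$. Lemma~\ref{lm:L1} and \eqref{eq:ui} give
  \[
    \int\rho\abs{g_n-g_k}\,dm\leq(1+e^{\kappa T})\int\rho\abs{b_{nk}}\,dm
    \lesssim R_n^{1-q}.
  \]
  As $\rho>0$, the sequence $(g_n)$ converges in $m$-measure. By
  Vitali's theorem it converges in $L_1(m)$, to a progressive process
  $g$. Then $u_n\to u:=z_\xi-S\ast g$ in $\bL_1(C([0,T];L_1))$. Along a
  subsequence, $(u_n,g_n)\to(u,g)$ $m$-a.e.\ and $u_n\to u$ in
  $C([0,T];L_1)$ almost surely. Thus $g\in f(u)$ by \eqref{eq:closed}.

  Do the same for $\xi'$, and apply Lemma~\ref{lm:Lq} to $u_n-u_n'$
  and to $u_n$. Since $\norm{\cdot}_q$ is lower semicontinuous on
  $L_1$, Fatou's lemma gives \eqref{eq:stab} for $\tau=T$, as well as
  \eqref{eq:energy}. The choice $\xi'=0$ shows that the paths of $u$
  are bounded in $L_q$.

  \smallskip\noindent
  \textsc{Step 3: general data.} Let
  $\tau_j:=\inf\{t:\abs{\xi}_t+\abs{\xi'}_t>j\}\wedge T$. Define
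  $\xi^j$ by multiplying $y_0$ by the indicator of
  $\{\abs{\xi}_0+\abs{\xi'}_0\leq j\}$, and $b$, $G$ by
  $1_{[0,\tau_j]}$. Define $\xi'^{\,j}$ in the same way. These data are
  bounded, and $\abs{\xi^j-\xi'^{\,j}}_T\leq\abs{\xi-\xi'}_T$. By the
  local property of stochastic integrals, $z_{\xi^j}=z_\xi$ on
  $\Omega_j:=\{\abs{\xi}_T+\abs{\xi'}_T\leq j\}$. By Step~1, the
  solutions for $\xi^k$, $k\geq j$, all agree on $\Omega_j$. Since
  $\P(\Omega_j)\uparrow1$, their limit is a progressive solution for
  $\xi$, and the estimates follow by monotone convergence.

  Multiplying $b$ and $G$ by $1_{[0,\tau]}$ does not change $z_\xi$ on
  $[0,\tau]$. By Step~1 it does not change $u$ there either. This
  gives \eqref{eq:stab} for general $\tau$.

  \smallskip\noindent
  \textsc{Step 4: continuity without noise.} For $x\in L_q$, let
  $U(\cdot)x$ be the deterministic solution with data $(x,0,0)$. By
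  Step~1, $U(t+h)=U(t)U(h)$ and $U(t)0=0$. Proposition~\ref{prop:ito},
  applied to the truncated equations, and lower semicontinuity give
  \[
    \norm{U(t)x-U(t)x'}_q\leq\norm{x-x'}_q .
  \]
  As $h\downarrow0$, $U(h)x\to x$ in $L_1$, while
  $\norm{U(h)x}_q\leq\norm{x}_q$. So the convergence holds weakly in
  $L_q$, and then strongly by uniform convexity. Since
  $\norm{U(t+h)x-U(t)x}_q\leq\norm{U(h)x-x}_q$, the function
  $U(\cdot)x$ is continuous in $L_q$.

  \smallskip\noindent
  \textsc{Step 5: continuity.} By Step~3 we may assume that
  $\abs{\xi}_T$ is bounded. Let $t_i:=iT/n$, $I_i:=[t_i,t_{i+1}]$ and
  \[
    \delta_n:=\max_{0\leq i<n}\,\sup_{t\in I_i}
    \norm{u(t)-U(t-t_i)u(t_i)}_q .
  \]
  On $I_i$, the processes $u$ and $U(\cdot-t_i)u(t_i)$ solve the
  problem started at time $t_i$ with data $(u(t_i),b,G)$ and
  $(u(t_i),0,0)$, respectively. The constant in \eqref{eq:stab} does
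  not depend on the interval. Taking $p=4$, we get
  \[
    \E\delta_n^4\lesssim
    \E\sum_i\Bigl(\int_{I_i}\norm{b}_q\,ds\Bigr)^4
    +\E\sum_i\Bigl(\int_{I_i}\norm{G}^2_{\gamma_q}\,ds\Bigr)^2 .
  \]
  Both sums are bounded by $\abs{\xi}_T^4$ and tend to zero almost
  surely, by absolute continuity of the integral. Hence
  $\liminf_n\delta_n=0$ almost surely. On the other hand, Step~4 gives
  $\limsup_{s\to t}\norm{u(s)-u(t)}_q\leq2\delta_n$ for all $t$ and
  $n$.
\end{proof}

\section{Mild solutions}
\label{sec:mild}
In this section we prove Theorem~\ref{thm:main}. Put $c:=f(0)$. For a
progressive process $v$ with paths in $L_2(L_q)$, let
\[
  \xi(u_0,v):=\bigl(u_0,\,\eta v-c,\,B(v)\bigr),
\]
and let $\Gamma(u_0,v)$ be the first component of the solution to
\eqref{eq:add} with these data and with $f-c$ in place of $f$. By
\eqref{eq:stab}, for every $p>0$ and every stopping time $\tau\leq T$,
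\begin{equation}
  \label{eq:Gamma}
  \E\sup_{t\leq\tau}\norm{\Gamma(u_0,v)-\Gamma(u_0',v')}_q^p
  \lesssim\E\norm{u_0-u_0'}_q^p
  +\E\Bigl(\int_0^\tau\norm{v-v'}_q^2\,ds\Bigr)^{p/2}.
\end{equation}
Every fixed point of $\Gamma(u_0,\cdot)$ gives a mild solution.
Conversely, let $(u,g)$ be \emph{any} mild solution in $L_q$. Then
$\tilde u:=z_{\xi(u_0,u)}-S\ast(g-c)$ is a measurable modification of
$u$, so that $\tilde u=u$ $m$-a.e. Hence $(\tilde u,g-c)$ solves
\eqref{eq:add} with data $\xi(u_0,u)$ and drift $f-c$. By
Proposition~\ref{prop:add}, $\tilde u$ is a fixed point of
$\Gamma(u_0,\cdot)$, its paths are continuous in $L_q$, and $g$ has a
progressive version. It is therefore enough to consider continuous
fixed points.

\subsection{Existence}
Let $v_0:=0$ and $v_{k+1}:=\Gamma(u_0,v_k)$. Set
\[
  \tau_j:=\inf\{t:\norm{v_2(t)-v_1(t)}_q\geq j\}\wedge T,\qquad
  \psi_k(t):=\E\sup_{s\leq t\wedge\tau_j}\norm{v_{k+1}(s)-v_k(s)}_q^2 .
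\]
Since $v_1(0)=v_2(0)$, we have $\psi_1\leq j^2$. By \eqref{eq:Gamma},
$\psi_{k+1}(t)\leq N\int_0^t\psi_k\,ds$, hence
$\psi_{k+1}(T)\leq j^2(NT)^k/k!$. So $(v_k)$ converges uniformly on
$[0,\tau_j]$, almost surely and in mean square. Almost surely
$\tau_j=T$ for large $j$, so the limit $u$ is a continuous adapted
process on $[0,T]$. Estimate \eqref{eq:Gamma}, applied to $v_k$ and
$u$ on $[0,\tau_j]$, shows that $u=\Gamma(u_0,u)$.

\subsection{Uniqueness and estimates}
Let $u$, $u'$ be any continuous fixed points corresponding to $u_0$,
$u_0'$, with $u_0-u_0'\in\bL_p(L_q)$. Let now
$\tau_j:=\inf\{t:\norm{u(t)-u'(t)}_q\geq j\}\wedge T$. The function
\[
  \psi(t):=\E\sup_{s\leq t\wedge\tau_j}\norm{u(s)-u'(s)}_q^p
\]
is bounded. By \eqref{eq:Gamma} and \eqref{eq:el},
\[
  \psi(t)\leq N\E\norm{u_0-u_0'}_q^p+\tfrac12\psi(t)+N\int_0^t\psi\,ds .
\]
Gronwall's lemma and the limit $j\to\infty$ yield \eqref{eq:lip}. In
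particular $u$ is unique, and then so is $g$, by
Proposition~\ref{prop:add}.

The same argument, starting from \eqref{eq:stab} with
$\xi=\xi(u_0,u)$ and $\xi'=0$, bounds the first term of
\eqref{eq:mom}. The second term is then bounded by \eqref{eq:energy},
because
\[
  \ip{\abs{g}}{\abs{u}^{q-1}}\leq\ip{\abs{g-c}}{\abs{u}^{q-1}}
  +\abs{c}\,\mu(D)^{1/q}\norm{u}_q^{q-1}.
\]
Finally, let $u_0,u_0'\in\bL_0(L_q)$ and
$E:=\{\norm{u_0-u_0'}_q\leq\delta\}\in\cF_0$. The process
$1_Eu'+1_{E^c}u$ is the solution with initial datum
$1_Eu_0'+1_{E^c}u_0$. Hence \eqref{eq:lip} gives
\[
  \P\Bigl(\sup_{t\leq T}\norm{u(t)-u'(t)}_q>\varepsilon\Bigr)
  \leq\P(E^c)+N\delta^2/\varepsilon^2,
\]
which proves continuity in probability. \qed

\begin{rmk}
  If $(\mathrm{A}_1)$ holds, then so does $(\mathrm{A}_2)$, by
  interpolation, and \eqref{eq:energy} can also be used with exponent
  $2$. Data with moments of order $p$ then give
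  $g\in\bL_{p/2}(L_1(L_1))$. Thus the requirement $g\in L_1(m)$ of
  \cite{M18} is met for all $p\geq2$, and not only for $p\geq q$.
\end{rmk}

\section{Initial data in $L_q$ with $q<2$}
\label{sec:low}
We assume $(\mathrm{A}_1)$ and $(\mathrm{A}_2)$, so that
$(\mathrm{A}_q)$ holds for $1\leq q\leq2$ by interpolation.

\subsection{A linear estimate}
\begin{lemma}
  \label{lm:low}
  Let $\theta$ be a progressive $H$-valued field on
  $\Omega\times[0,T]\times D$ with $\norm{\theta}_H\leq L$. Let $a$,
  $b$ be progressive with paths in $L_2(L_2)$, and let $y$ be a
  continuous adapted $L_2$-valued process such that
  \[
    y=S(\cdot)y_0+S\ast(\eta y+b-a)+S\diamond(\theta y),
    \qquad ay\geq0\quad m\text{-a.e.}
  \]
  Then, for $1\leq q\leq2$ and $p>0$,
  \[
    \norm{y}_{\bH_p(L_q)}+\norm{a}_{\bL_p(L_1(L_1))}\leq
    N\bigl(\norm{y_0}_{\bL_p(L_q)}+\norm{b}_{\bL_p(L_1(L_q))}\bigr),
  \]
  where $N$ depends only on $p$, $q$, $T$, $\eta$, $L$ and $\mu(D)$.
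\end{lemma}
\begin{proof}
  \textsc{Step 1.} Let $k$ be any progressive process with paths in
  $L_2(L_2)$, and let $y$ be the continuous $L_2$-valued solution to
  $y=S(\cdot)y_0+S\ast k+S\diamond(\theta y)$. We claim that
  \begin{equation}
    \label{eq:itolow}
    \begin{split}
    \norm{y(t)}_q^q&\leq\norm{y_0}_q^q+q\int_0^t\ip{k}{\phi_q(y)}\,ds
    +q\int_0^t\ip{\theta}{\abs{y}^q}\,dW\\
    &\quad+\frac{q(q-1)}{2}L^2\int_0^t\norm{y}_q^q\,ds .
    \end{split}
  \end{equation}
  By localization we may assume that $\norm{y_0}_2$ and
  $\norm{k}_{L_2(L_2)}$ are bounded. Let first $q>1$. Let $A_\lambda$
  be the Yosida approximation of $A$, $S_\lambda(t):=e^{-tA_\lambda}$,
  and let $y_\lambda$ solve
  \[
    dy_\lambda+A_\lambda y_\lambda\,dt=k\,dt+\theta y_\lambda\,dW,
    \qquad y_\lambda(0)=y_0,
  \]
  in $L_2$. We apply the scalar It\^o formula to
  $\chi_\varepsilon(y_\lambda(\cdot,x))$, where
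  $\chi_\varepsilon(r):=(r^2+\varepsilon)^{q/2}$, and integrate over
  $x\in D$ (cf.\ \cite{Krylov}). As $\varepsilon\downarrow0$,
  \[
    \chi_\varepsilon'(r)\to q\phi_q(r),\qquad
    r^2\chi_\varepsilon''(r)\to q(q-1)\abs{r}^q ,
  \]
  with the bounds $N(1+\abs{r})$ and $N(1+r^2)$, respectively.
  Moreover $\ip{A_\lambda y_\lambda}{\phi_q(y_\lambda)}\geq0$, because
  $(I+\lambda A)^{-1}$ is a contraction on $L_q$. Dominated
  convergence gives \eqref{eq:itolow} for $y_\lambda$.

  Next, we have
  \[
    y_\lambda-y=(S_\lambda-S)y_0+(S_\lambda-S)\ast k
    +(S_\lambda-S)\diamond(\theta y)
    +S_\lambda\diamond\bigl(\theta(y_\lambda-y)\bigr),
  \]
  where the contractions $S_\lambda(t)$ converge strongly to $S(t)$ on
  $L_2$. By the BDG inequality for fixed $t$, dominated convergence
  and Gronwall's lemma, $\E\norm{y_\lambda(t)-y(t)}_2^4\to0$ boundedly
  on $[0,T]$. The map $\phi_q$ is continuous on $L_2$ and has linear
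  growth, and
  \[
    \norm[\big]{\abs{y_\lambda}^q-\abs{y}^q}_1\lesssim
    \bigl(1+\norm{y_\lambda}_2+\norm{y}_2\bigr)\norm{y_\lambda-y}_2 .
  \]
  So each term of \eqref{eq:itolow} passes to the limit. The case
  $q=1$, with $\phi_1=\sgn$, follows by letting $q\downarrow1$.

  \smallskip\noindent
  \textsc{Step 2.} We show that, for $q=1$, one can replace $\sgn y$
  in \eqref{eq:itolow} by any progressive field $\zeta$ with values in
  $\{-1,1\}$ such that $\zeta y=\abs{y}$. Let $e_n$ be the mild
  solution to
  \[
    de_n+Ae_n\,dt=n(\zeta-e_n)\,dt+\theta e_n\,dW,\qquad e_n(0)=0 .
  \]
  Setting $S^{(n)}(t):=e^{-nt}S(t)$, we have
  $e_n=nS^{(n)}\ast\zeta+S^{(n)}\diamond(\theta e_n)$. The first term
  converges to $\zeta$ in $L_2(m)$. By It\^o's isometry, the $L_2(m)$
  norm of the second is at most $L(2n)^{-1/2}\norm{e_n}_{L_2(m)}$.
  Hence $e_n\to\zeta$ in $L_2(m)$, and $\sgn e_n\to\zeta$ in
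  $m$-measure.

  Apply Step~1 to $y+\varepsilon e_n$, whose forcing term is
  $k+\varepsilon n(\zeta-e_n)$. As $\varepsilon\downarrow0$,
  $\sgn(y+\varepsilon e_n)$ tends to $\zeta$ on $\{y\neq0\}$ and to
  $\sgn e_n$ on $\{y=0\}$. Letting $\varepsilon\downarrow0$ and then
  $n\to\infty$ proves the assertion.

  \smallskip\noindent
  \textsc{Step 3.} Take $k=\eta y+b-a$. Since $ay\geq0$, we can choose
  $\zeta$ so that also $\zeta a=\abs{a}$. Thus, for $1\leq q\leq2$,
  \[
    \norm{y(t)}_q^q+1_{\{q=1\}}\int_0^t\norm{a}_1\,ds\leq\norm{y_0}_q^q
    +N\int_0^t\bigl(\norm{b}_q\norm{y}_q^{q-1}+\norm{y}_q^q\bigr)\,ds+M_t,
  \]
  where $[M]_t\leq q^2L^2\int_0^t\norm{y}_q^{2q}\,ds$. Let
  $\tau:=\inf\{t:\norm{y(t)}_q\geq j\}\wedge T$ and
  $\psi(t):=\E\sup_{s\leq t\wedge\tau}\norm{y(s)}_q^p$. The BDG and
  Young inequalities, and \eqref{eq:el} with $r=q$ and $r=2q$, give
  \begin{multline*}
    \psi(t)+1_{\{q=1\}}\E\Bigl(\int_0^{t\wedge\tau}\norm{a}_1\,ds\Bigr)^p\\
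    \leq N\E\bigl(\norm{y_0}_q^p+\norm{b}^p_{L_1(L_q)}\bigr)
    +\tfrac12\psi(t)+N\int_0^t\psi\,ds .
  \end{multline*}
  We conclude by Gronwall's lemma, letting $j\to\infty$. The bound on
  $a$ for $q>1$ follows from the one for $q=1$, since $\mu$ is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}
As $B$ acts pointwise, it is Lipschitz continuous from $L_1$ to
$\gamma_1$. By the stability of \eqref{eq:weak}, a limit in
probability of mild solutions in $C([0,T];L_1)\times L_1(L_1)$ is
therefore a mild solution in $L_1$. By \eqref{eq:closed}, this remains
true if the $n$-th solution has drift $\pi_nf$. Note also that, for
progressive $v$ and $v'$,
\[
  B(v)-B(v')=\theta\,(v-v'),\qquad
  \theta:=1_{\{v\neq v'\}}\frac{\sigma(v)-\sigma(v')}{v-v'},\qquad
  \norm{\theta}_H\leq L .
\]

Let $u_0\in\bL_p(L_2)$, and let $(u_n,g_n)$ be the mild solution in
$L_2$ with drift $\pi_nf$. Estimate \eqref{eq:mom}, with $q=2$, holds
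uniformly in $n$. For $k\geq n$ define $a_{nk}$, $b_{nk}$ by
\eqref{eq:ab}. By \eqref{eq:tail},
$\norm{b_{nk}}_{\bL_{p/2}(L_1(L_1))}\lesssim R_n^{-1}$. Lemma
\ref{lm:low}, applied to $u_n-u_k$ with exponents $1$ and $p/2$, shows
that $(u_n,g_n)$ converges in
$\bH_{p/2}(L_1)\times\bL_{p/2}(L_1(L_1))$. The limit is a mild solution
in $L_1$, and its first component is in $\bH_p(L_2)$ by Fatou's lemma.
By unconditional uniqueness in $L_2$, it is the solution $(u,g)$ of
Theorem~\ref{thm:main}.

Given a second datum $u_0'\in\bL_p(L_2)$, apply Lemma~\ref{lm:low} to
$u_n-u_n'$, with $a=g_n-g_n'$ and $b=0$. Fatou's lemma yields
\eqref{eq:low} for data in $\bL_p(L_2)$. These data are dense in
$\bL_p(L_q)$, so the map $u_0\mapsto(u,g)$ extends uniquely, preserving
\eqref{eq:low} and the continuity of paths in $L_q$. By the first
paragraph, the extension consists of mild solutions. \qed

\section{Counterexamples to uniqueness}
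\label{sec:ce}

\subsection{Proof of Theorem~\ref{thm:ce1}}
We construct an unbounded steady state and a second, decaying solution
with the same initial value. This pattern is known for heat equations
with a source term \cite{NS}. Here both $A$ and $f$ are accretive.

\smallskip\noindent
\textsc{Step 1: the operator.} Set
\[
  \delta:=\tfrac15,\qquad\beta:=3^{1/d},\qquad
  \Lambda:=(3+\beta)/\delta,\qquad Q:=\Lambda^{d-1},\qquad
  \nu:=\delta^2/Q .
\]
Let $D_0$ consist of two atoms of mass $\nu^k$ for each integer
$k\geq0$. We write functions on $D_0$ as $u=(x_k,y_k)_{k\geq0}$, and
define
\[
  (Au)_k:=Q^k\bigl(x_k+\delta y_{k+1},\;2y_k-x_k-\delta y_{k+1}\bigr)
\]
on the domain $\{u\in L_1:Au\in L_1\}$. This domain contains the
finite-dimensional spaces $V_n:=\{u:x_k=y_k=0\text{ for }k>n\}$. They
are invariant under $A$, and their union is dense in $L_s$ for every
$s<\infty$.

\smallskip\noindent
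\textsc{Step 2: the semigroup on $L_1$.} Let $\operatorname{Re}z>0$
and $\zeta_k:=z/Q^k$. For $h=(h_k',h_k'')_k$ in the complexified
$L_1$, the equation $(z+A)u=h$ is equivalent to
\[
  x_k=\frac{Q^{-k}h_k'-\delta y_{k+1}}{\zeta_k+1},\qquad
  y_k=\alpha_ky_{k+1}
  +\frac{Q^{-k}}{\zeta_k+2}\Bigl(h_k''+\frac{h_k'}{\zeta_k+1}\Bigr),
\]
where $\alpha_k:=\delta\zeta_k/((\zeta_k+1)(\zeta_k+2))$. Both
$\abs{\zeta_k+1}$ and $\abs{\zeta_k+2}$ are at least
$\max(1,\abs{\zeta_k})$. Hence the terms containing $h$ are bounded by
$(\abs{h_k'}+\abs{h_k''})/\abs{z}$, and
$\abs{\alpha_k}\leq\min(\abs{\zeta_k},\abs{\zeta_k}^{-1})\leq1$.

Since $(\abs{\zeta_k})$ is a geometric sequence, there is $n_0$,
independent of $z$, such that $\abs{\alpha_k}>\nu/2$ for at most $n_0$
indices. The weighted shift $\Sigma y:=(\alpha_ky_{k+1})_k$ on the
space of sequences with $\sum\nu^k\abs{y_k}<\infty$ thus satisfies
\[
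  \norm{\Sigma^j}=\sup_k\prod_{i=k}^{k+j-1}\frac{\abs{\alpha_i}}{\nu}
  \leq(2/\nu)^{n_0}\,2^{-j}.
\]
So $I-\Sigma$ is invertible, uniformly in $z$. It follows that $z+A$
is invertible on $L_1$, with $\norm{(z+A)^{-1}}\leq N/\abs{z}$ for
$\operatorname{Re}z>0$. For a densely defined operator this bound
implies that $-A$ generates a bounded analytic $C_0$-semigroup $S$
\cite[\S3.7]{ABHN}. On $V_n$ it is the matrix exponential.

\smallskip\noindent
\textsc{Step 3: accretivity.} Let $u\in V_n$. Using $\nu Q=\delta^2$
and
$\delta\abs{y_{k+1}(x_k-y_k)}\leq\delta^2y_{k+1}^2+\frac14(x_k-y_k)^2$,
we get
\begin{equation}
  \label{eq:coer}
  \begin{split}
  \ip{Au}{u}&=\sum_k\delta^{2k}
  \bigl(x_k^2+2y_k^2-x_ky_k+\delta y_{k+1}(x_k-y_k)\bigr)\\
  &\geq\sum_k\delta^{2k}
  \bigl(\tfrac34x_k^2+\tfrac34y_k^2-\tfrac12x_ky_k\bigr)
  \geq\tfrac12\norm{u}_2^2 .
  \end{split}
\end{equation}
The matrix of $A$ has positive diagonal and is diagonally dominant by
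rows, because $1\geq\delta$ and $2\geq1+\delta$. So $S$ is contractive
on $V_n$ for the norms of $L_2$ and of $L_\infty$. By interpolation
and density, $(\mathrm{A}_s)$ holds for $2\leq s<\infty$.

\smallskip\noindent
\textsc{Step 4: two solutions.} Let
$u_0:=(-\beta\Lambda^k,\Lambda^k)_k$. Since
$\nu\Lambda^d=(3+\beta)/5<1$, we have $u_0\in L_d$ and
$f(u_0)\in L_1$. Since $\delta\Lambda-\beta=3$,
\[
  (Au_0)_k=\Lambda^{dk}(3,-1)=-f(u_0)_k .
\]
Thus $u_0$ is in the domain of $A$ in $L_1$, and the constant function
$u_0$ is a mild solution.

Now let $u^n$ solve the ordinary differential equation $u'+Au+f(u)=0$
in $V_n$, starting from $u_0$ cut off at level $n$. By
\eqref{eq:coer}, the solution is global and
$\norm{u^n(t)}_2\leq e^{-t/2}\norm{u_0}_2$. For $k\geq n$, both $u^n$
and $u^k$ solve the equation in $V_k$. By accretivity of $A$ and $f$
in $L_d$,
\[
  \norm{u^n(t)-u^k(t)}_d\leq\norm{u^n(0)-u^k(0)}_d .
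\]
Hence $u^n\to u$ in $C([0,T];L_d)$ and $f(u^n)\to f(u)$ in
$C([0,T];L_1)$. The limit is a mild solution with initial value $u_0$.
It satisfies $\norm{u(t)}_2\leq e^{-t/2}\norm{u_0}_2$, so it is not
constant.

To obtain an example on an interval, replace each atom by an interval
of the same measure. This identifies a bounded interval $D$ with
$D_0\times(0,1)$. Let $S$ act on the first variable. Its properties
are preserved by Fubini's theorem, and the two solutions are taken
independent of the second variable. \qed

\subsection{Proof of Theorem~\ref{thm:ce2}}
We construct a deterministic integrand $G$ such that
$\abs{S\diamond G}\geq\abs{G}$ outside a very small set. Then $G$ is a
Lipschitz function of $S\diamond G$, up to a square-integrable error
that can be corrected in $L_2$.

\smallskip\noindent
\textsc{Step 1: the coefficients.} Choose $\beta$ and $\varepsilon>0$
with $\frac12+3\varepsilon<\beta<\frac1q$. For $k\geq1$ set
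\[
  M:=\beta/\varepsilon,\qquad\ell_k:=2^{-M^k},\qquad
  c_k:=\ell_k^{-1/2-\varepsilon},\qquad x_k:=\sum_{j\geq k}\ell_j,
  \qquad I_k:=[x_{k+1},x_k).
\]
Then $\ell_{k+1}=\ell_k^M$, and $\sum_k\ell_k^\alpha<\infty$ for every
$\alpha>0$. Let $D:=(0,x_1)\times(0,1)$ and $D_k:=I_k\times(0,1)$. We
denote the first coordinate by $x$ and suppress the second. Let
$r_0:=1$, let $r_1,r_2,\dots$ be the Rademacher functions of the
second coordinate, and let $P_k$ be the conditional expectation given
$r_1,\dots,r_k$. For $x\in I_k$ define
\[
  S(t)\varphi(x):=
  \begin{cases}
    \varphi(x-t),&x-t\in I_k,\\
    P_k\varphi(x-t),&0<x-t<x_{k+1},\\
    0,&x-t\leq0 .
  \end{cases}
\]
Since $P_kP_j=P_k$ for $j\geq k$, this is a semigroup of positive
contractions on every $L_s$. If $\varphi$ is supported at a positive
distance from the lines $x=0$ and $x=x_k$, $k\geq1$, then
$S(t)\varphi$ is a translate of $\varphi$ for small $t$. Such
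functions are dense in $L_s$ for $s<\infty$, so $S$ is strongly
continuous. Finally, set
\[
  B(u):=r_{k-1}\min(\abs{u},c_k)\qquad\text{on }D_k .
\]

\smallskip\noindent
\textsc{Step 2: a Gaussian process.} Let
$G(t):=1_{\{x<t\}}c_kr_{k-1}$ on $D_k$. We compute $z:=S\diamond G$.
For $x\geq t$ the integrand $S(t-s)G(s)(x)$ vanishes for all $s$. Let
$x<t$ and $x\in I_k$. The integrand equals $c_kr_{k-1}$ if
$x-t+s\in I_k$, and $c_{k+1}r_k$ if $x-t+s\in I_{k+1}$. It is zero
otherwise, because $P_kr_j=0$ for $j>k$. Its squared norm in
$L_2(0,t)$ is therefore
\begin{equation}
  \label{eq:var}
  c_{k+1}^2\ell_{k+1}+c_k^2(x-x_{k+1})
  \in\bigl[\ell_k^{-2\beta},\,2\ell_k^{-2\beta}\bigr].
\end{equation}
As $\sum_k\ell_k^{1-q\beta}<\infty$, the integrand belongs to
$L_q(D;L_2(0,t))$. So it is stochastically integrable in $L_q$, and on
$D_k$
\begin{align*}
  z(t,x)=1_{\{x<t\}}\Bigl(&c_{k+1}r_k
  \bigl(W(t-x+x_{k+1})-W(t-x+x_{k+2})\bigr)\\
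  &+c_kr_{k-1}\bigl(W(t)-W(t-x+x_{k+1})\bigr)\Bigr).
\end{align*}
Choose $\delta>0$ with $\beta+M\delta<1/q$, and let $X$ be the
H\"older seminorm of order $1/2-\delta$ of $W$ on $[0,T]$, which has
moments of all orders. Then $\abs{z}\leq2X\ell_k^{-\beta-M\delta}$ on
$D_k$, hence
\[
  \sum_k\sup_{t\leq T}\norm{1_{D_k}z(t)}_q
  \leq2X\sum_k\ell_k^{1/q-\beta-M\delta}\lesssim X .
\]
Each $1_{D_k}z$ has continuous paths in $L_q$, by dominated
convergence. So $z\in\bH_2(L_q)$, with continuous paths. On the other
hand, by \eqref{eq:var} and $\beta>1/2$,
\begin{equation}
  \label{eq:notL2}
  \int z^2\,dm\geq\sum_k(T-x_k)^+\ell_k^{1-2\beta}=\infty .
\end{equation}

\smallskip\noindent
\textsc{Step 3: the correction.} For $x\geq t$ both $B(z)$ and $G$
vanish. On $D_k\cap\{x<t\}$ one has
$\abs{B(z)-G}\leq c_k1_{\{\abs{z}<c_k\}}$, and $z$ is centered
Gaussian with variance \eqref{eq:var}. Thus
$\P(\abs{z}<c_k)\leq c_k\ell_k^\beta$ there, and
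\[
  \int\abs{B(z)-G}^2\,dm\leq T\sum_k\ell_kc_k^3\ell_k^\beta
  =T\sum_k\ell_k^{\beta-1/2-3\varepsilon}<\infty .
\]
Consequently $\tilde B(t,v):=B(z(t)+v)-G(t)$ satisfies
$(\mathrm{B}_{2,2})$, after modification on a $\P\otimes dt$-null set.
By Theorem~\ref{thm:main} with $f=0$, there is a continuous process
$v\in\bH_2(L_2)$ such that $v=S\diamond\tilde B(v)$. Then $u:=z+v$
belongs to $\bH_2(L_q)$, has continuous paths, and
\[
  u=S\diamond G+S\diamond\bigl(B(u)-G\bigr)=S\diamond B(u).
\]
It is not the zero solution, because $v\in L_2(m)$, whereas
$z\notin L_2(m)$ by \eqref{eq:notL2}. \qed

\end{document}
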